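# Thermal Mass Shifts and Widths of Large-$N_c$ Baryons to All Orders in the Meson Density

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the pole of a baryon in a hot meson gas at leading order in $1/N_c$, without expanding in the meson density, momenta or masses. The complex shift is $-i\int(d\omega/2\pi)\log\det[1+n(1-S)]$, where $n$ is the Bose distribution and $S$ the meson–baryon scattering matrix. It holds at any baryon velocity and is common to the octet and the decuplet. Its first term is the virial formula of Leutwyler and Smilga, which contains the one-loop chiral result.

We derive optimal upper and lower bounds on the width, and a bound on the sum of all higher virial terms, that involve only the total cross section. We also sum the pion loops of the static chiral model in closed form. In the chiral limit the mass shift starts at order $T^2$ and the width at order $T^3$.

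## I. Introduction

The subject of this paper is the pole of a baryon propagator in the confined phase of QCD. One reason to study it is practical. Baryon masses and widths enter the description of the hadronic stage of heavy ion collisions. There the occupation number $n$ of slow pions is about $2/3$, so it is desirable to control all powers of $n$. The other reason is theoretical. At large $N_c$ the thermal width is of the same order as the energy of the pions that cause it, so it is not evident that perturbation theory can locate the pole.

Leutwyler and Smilga [1] expressed the term linear in $n$ through the forward $\pi N$ amplitude. Bedaque [2] computed the octet and decuplet poles at one loop in the combined chiral and $1/N_c$ expansions, which is again linear in $n$. Kacir and Zahed [3] compared the two approaches and took the large-$N_c$ limit of the linear term. A recent review [4] and a recent calculation of the $\Delta$ width [5] remain at this order. For the pion pole the second order is known [6]. Walliser [7] used soliton phase shifts to compute the free energy of a hot nucleon, which is a different quantity and carries no information on damping.

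We show that at leading order in $1/N_c$ the full shift of the pole is

$$
{\cal E}\equiv\delta M-\frac i2\Gamma=-i\int_{m_\pi}^\infty\frac{d\omega}{2\pi}\,\log\det\big[1+n(\omega)\,(1-S(\omega))\big].\tag{1}
$$

The determinant runs over all meson channels open at energy $\omega$.

Expressions of this type are known outside hadron physics. They appear in the counting statistics of Levitov and Lesovik [8]. The closest one that we know is the decay rate of a heavy impurity in a Fermi sea, obtained by Schmidt *et al.* [9] with a wave packet argument. Determinants for impurities in Bose gases are developed in Ref. [10]. We borrow the determinant method from this literature. What we add is its realization for QCD baryons, a proof of the long-time limit for coupled channels with bound states and anisotropic occupation numbers, and the consequences for baryon masses and widths.

Section II reduces the baryon propagator to a determinant. Section III proves Eq. (1), derives the bounds and recovers the earlier results. Section IV treats soft pions and the chiral limit, and Section V discusses the range of validity.

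## II. Effective Hamiltonian and power counting

We count $T$ and $m_\pi$ as of order $N_c^0$, with $T$ below the deconfinement temperature. We return to the counting $T\sim m_\pi\sim1/N_c$ of Ref. [2] in Section III. Our input from QCD is the standard pair of large-$N_c$ rules [11–13].

1. A vertex with $r$ meson legs is at most of order $N_c^{1-r/2}$, both in the vacuum and in the mean field of a baryon. Glueballs decouple.
2. A baryon has size of order one. Its mass $M$ and moment of inertia ${\cal I}$ are of order $N_c$. Its mean field is labelled by a position $X$ and an isospin orientation $A\in SU(2)$. The states $N,\Delta,\dots$ are wave functions $\Psi_B(A)$, and $\mu\equiv M_\Delta-M_N=3/(2{\cal I})$.

Expanding about the mean field removes the vertex with $r=1$. The Hamiltonians with baryon number zero and one are then

$$
H_0=a^\dagger h_0a+O(N_c^{-1/2}),\qquad H=M+b^\dagger h_{X,A}\,b+\frac{P^2}{2M}+\frac{J^2}{2{\cal I}}+O(N_c^{-1/2}).\tag{2}
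$$

Here $h_0$ is the energy of one free meson. It acts by multiplication on wave functions $\chi(\omega)$, where $\omega\ge m_\pi$ and $\chi(\omega)$ is a vector in the space of open channels. The operator $h_{X,A}$ gives the normal mode frequencies around the baryon, with the zero modes omitted, and it may have bound states. All vertices of the effective lagrangian contribute to it, so no chiral expansion has been made. Its scattering matrix $S(\omega)$ is unitary, because meson production is suppressed by rule 1.

For a one-meson operator $K$, let $\widehat K$ be the operator that acts as $K$ on every meson. We work in the rest frame of the baryon, where the plasma has four-velocity $u$. Its density matrix is proportional to $\widehat z$, with

$$
z=e^{-u\cdot k/T},\qquad n=\frac z{1-z},\qquad 0<z\le q\equiv e^{-m_\pi/T}<1 .\tag{3}
$$

The operator $z$ commutes with $h_0$. It is a matrix $z(\omega)$ in channel space, equal to $e^{-\omega/T}$ when the plasma is at rest. Thermal baryons are suppressed by $e^{-M/T}$.

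We create the baryon with the operator

$$
\psi_B^\dagger=\int d^3X\,dA\;\Psi_B(A)\,|X,A\rangle\;\widehat w_{X,A}.\tag{4}
$$

The one-meson operator $w$, with $\|w\|\le1$, maps free waves into normal modes and leaves waves far from the baryon unchanged. Since $\widehat w$ takes the vacuum to the ground state, $\psi_B^\dagger$ creates the baryon together with its meson cloud. The choice of $w$ will drop out. We express the finite size of the baryon by assuming that

$$
V\equiv(hw-wh_0)\,z\quad\text{and}\quad(w^\dagger w-1)\,z\quad\text{are of trace class.}\tag{5}
$$

The brackets fall off away from the baryon, and $z$ cuts off high energies and heavy species.

Now let $N_c\to\infty$ at fixed time $t$. The kinetic terms in Eq. (2) vanish, so $X$ and $A$ are conserved. The propagator is therefore an average of propagators at fixed $X,A$, with weight $\Psi_{B'}^*(A)\Psi_B(A)$. These are all equal, because a translation and an isospin rotation take any $(X,A)$ into $(0,1)$ and leave the plasma invariant. This is true for any $u$. Up to the normalization of the plane wave,

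$$
\langle\psi_{B'}(t)\psi_B^\dagger(0)\rangle=\delta_{B'B}\,e^{-iMt}G(t).
$$

The identity ${\rm Tr}\,\widehat K=1/\det(1-K)$, valid for $\|K\|<1$ [14], gives

$$
G(t)=\frac{\det(1-z)}{\det(1-zU_t)}=\frac1{\det[1+n(1-U_t)]},\qquad U_t=e^{ih_0t}w^\dagger e^{-iht}w .\tag{6}
$$

The last form is a Fredholm determinant that exists in infinite volume, as we verify below.

By the pole we mean the complex frequency ${\cal E}$ in $\log G(t)=-i{\cal E}t+o(t)$ as $t\to\infty$. It is appropriate to take $N_c\to\infty$ first, because $G$ decays in a time of order $N_c^0$.

## III. Results

### Derivation of Eq. (1)

We use one theorem of scattering theory, due to Pearson [15]. Let $h_1,h_2$ be self-adjoint, let $h_2$ have purely absolutely continuous spectrum, and let $L$ be bounded with $h_1L-Lh_2$ of trace class. Then $e^{ih_1t}Le^{-ih_2t}$ has strong limits as $t\to\pm\infty$.

Apply this to $L=wz$. Since $z$ has dense range, the operators

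$$
\Omega_t=e^{-iht}\,w\,e^{ih_0t}
$$

converge strongly, to $\Omega_{\rm in}$ as $t\to+\infty$ and to $\Omega_{\rm out}$ as $t\to-\infty$. The limits are isometries, by the second condition in Eq. (5) and because $e^{ih_0t}\to0$ weakly. They are the Møller operators. They satisfy $e^{-ihs}\Omega_{\rm in}=\Omega_{\rm in}e^{-ih_0s}$ and $S=\Omega_{\rm out}^\dagger\Omega_{\rm in}$.

*Step 1: the instantaneous frequency converges.* Differentiating gives

$$
\frac d{dt}(zU_t)=-i\,e^{ih_0t}V^\dagger e^{-iht}w .
$$

Together with Eq. (5), this shows that $z(1-U_t)$ is of trace class. Since $\|zU_t\|\le q$, the determinant in Eq. (6) never vanishes. Differentiate its logarithm and conjugate by $e^{ih_0t}$ under the trace:

$$
i\frac d{dt}\log G={\rm Tr}\big[(1-Y_t)^{-1}V^\dagger\Omega_t\big],\qquad Y_t=zw^\dagger\Omega_t .\tag{7}
$$

The operators $Y_t$ have norm at most $q$ and converge strongly to $Y=zw^\dagger\Omega_{\rm in}$. By the geometric series, $\Omega_t(1-Y_t)^{-1}$ also converges strongly. Its product with the trace class operator $V^\dagger$ then converges in trace norm. Hence Eq. (7) has a limit, which is

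$$
{\cal E}=\sum_{r\ge1}{\rm Tr}\big[Y^{r-1}V^\dagger\Omega_{\rm in}\big].\tag{8}
$$

*Step 2: the limits of $Y$ under free evolution.* Each term of Eq. (8) is the trace of a commutator with $h_0$. We evaluate it by the method of symbols [16]. Define

$$
Y(s)=e^{ih_0s}Ye^{-ih_0s}=z\,\Omega_{-s}^\dagger\Omega_{\rm in},\qquad \frac{dY(s)}{ds}=-i\,e^{ih_0s}V^\dagger\Omega_{\rm in}e^{-ih_0s}.
$$

The first equation shows that $Y(s)$ tends weakly to $zS$ as $s\to+\infty$ and to $z$ as $s\to-\infty$. The second shows that $[Y,h_0]$ is of trace class, so by Pearson's theorem these limits are strong. Strong limits of bounded families can be multiplied. Integrating the derivative of $Y(s)^r$ therefore gives

$$
(zS)^r-z^r=-i\int_{-\infty}^\infty ds\,e^{ih_0s}C_re^{-ih_0s},\qquad C_r=\sum_{j=0}^{r-1}Y^jV^\dagger\Omega_{\rm in}Y^{r-1-j}.\tag{9}
$$

By cyclicity, ${\rm Tr}\,C_r$ is $r$ times the $r$th term of Eq. (8).

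*Step 3: the trace is an energy integral.* Write the trace class operator $C_r$ as $\sum_jc_j|\alpha_j\rangle\langle\beta_j|$, with unit vectors and $\sum|c_j|<\infty$. Set $C_r(\omega)=\sum_jc_j|\alpha_j(\omega)\rangle\langle\beta_j(\omega)|$. Then ${\rm Tr}\,C_r=\int d\omega\,{\rm tr}\,C_r(\omega)$, where tr is the trace over channels.

For wave functions $\chi,\chi'$ that are bounded in $\omega$, Plancherel's theorem gives

$$
\int ds\,\langle\chi|e^{ih_0s}C_re^{-ih_0s}|\chi'\rangle=2\pi\int d\omega\,\langle\chi(\omega)|C_r(\omega)|\chi'(\omega)\rangle .
$$

So Eq. (9) says that $(zS)^r-z^r=-2\pi i\,C_r(\omega)$ at almost every energy. Substituting in Eq. (8),

$$
{\cal E}=i\sum_{r\ge1}\frac1r\int\frac{d\omega}{2\pi}\,{\rm tr}\big[(zS)^r-z^r\big].\tag{10}
$$

The $r$th term is absolutely bounded by $q^{r-1}\|V\|_1$, where $\|\cdot\|_1$ is the trace norm. We may thus sum under the integral. The sum is $-\log\det[(1-z)^{-1}(1-zS)]$, which proves Eq. (1) and fixes the branch of the logarithm. We never commuted $z$ with $S$, so the result holds for a moving baryon, with $t$ its proper time.

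### Other interpolating fields, and the hyperons

Eq. (1) does not contain $w$. One may also change the classical cloud created in Eq. (4), by shifting the normal modes by a fixed wave function. By Wick's theorem, this multiplies $G$ by the exponential of a quadratic form in the shift. The contractions are built from $(1-zU_t)^{-1}$, whose norm is at most $1/(1-q)$. The exponent is therefore bounded in $t$, and ${\cal E}$ is unchanged.

A hyperon at large $N_c$ is the same mean field with kaons in a bound mode $\varphi$ of frequency $\omega_b$ [17]. Inserting one creation operator for this mode in Eq. (4) multiplies $G$ by

$$
e^{-i\omega_bt}\Big[1+e^{-i\omega_bt}\langle\varphi|w\,e^{ih_0t}(1-Y_t)^{-1}zw^\dagger|\varphi\rangle\Big].
$$

The second term tends to zero, since $(1-Y_t)^{-1}$ converges strongly and $e^{ih_0t}\to0$ weakly. Several kaons give a polynomial in such terms. Thus **all octet and decuplet baryons have the same thermal shift and width at order $N_c^0$.**

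For $N$ and $\Delta$ at rest in the plasma, the power counting gives one more order. Through order $1/N_c$, the spin enters $H$ only in $J^2/2{\cal I}$ and in Coriolis terms linear in $J$. The static response of the mesons to rotation is included in ${\cal I}$. Commutators of $J^2$ with functions of $A$ are also at most linear in $J$.

To this order the propagator is therefore $e^{-iJ^2t/2{\cal I}}$ times a first-order differential operator on $SU(2)$. That operator commutes with spin and isospin, and the only such operators are constants. Hence the splitting $M_\Delta-M_N$ has no temperature dependence at order $1/N_c$.

### Mass shift, width and bounds

From here on the baryon is at rest, so $n$ is a number. Let $e^{2i\delta_j}$ be the eigenvalues of $S(\omega)$, counted with multiplicity, with $|\delta_j|\le\pi/2$. The identity

$$
1+n(1-e^{2i\delta})=e^{i\delta}\,[\cos\delta-i(1+2n)\sin\delta]
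$$

separates Eq. (1) into

$$
\delta M=\int\frac{d\omega}{2\pi}\sum_j\Big[\delta_j-\arctan\Big(\coth\frac\omega{2T}\,\tan\delta_j\Big)\Big],\tag{11}
$$

$$
\Gamma=\int\frac{d\omega}{2\pi}\sum_j\log\big[1+4n(1+n)\sin^2\delta_j\big].\tag{12}
$$

The term of Eq. (1) linear in $n$ is

$$
{\cal E}_1=i\int\frac{d\omega}{2\pi}\,n\,{\rm tr}(S-1)=-\sum_a\int\frac{d^3k}{(2\pi)^3}\,\frac{2\pi}\omega\,n\,f_a(\omega),\tag{13}
$$

where $f_a$ is the forward amplitude for meson species $a$. This is the formula of Ref. [1].

Since $\|1-S\|\le2$, the expansion in $n$ converges for every $S$ when $n<1/2$, that is for $T<m_\pi/\ln3\simeq125$ MeV. The expansion (10) in Boltzmann factors needs no such restriction.

The optical theorem gives $4\sum_j\sin^2\delta_j=\sum_ak_a^2\sigma_a/\pi$, where $\sigma_a$ is the spin-averaged total cross section. With $v=k/\omega$, define

$$
\langle F\rangle\equiv\sum_a\int\frac{d^3k}{(2\pi)^3}\,v\,\sigma_a\,F=\int\frac{d\omega}{2\pi}\,F\sum_j4\sin^2\delta_j .
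$$

The first-order width is $\Gamma_1=\langle n\rangle$.

On $0\le s\le1$ the function $\log[1+4n(1+n)s]$ is concave. It lies above its chord $2s\log(1+2n)$ and below its tangent $4n(1+n)s$. Therefore

$$
\big\langle\tfrac12\log(1+2n)\big\rangle\;\le\;\Gamma\;\le\;\big\langle n(1+n)\big\rangle .\tag{14}
$$

The lower bound is attained when every phase is $0$ or $\pi/2$. The upper bound is approached when all phases are small. Neither can be improved if only the cross section is known. In particular, the Bose-enhanced collision rate of kinetic theory is an upper bound on the width, and is accurate only for weak scattering or small $n$.

Next put $y=n(1-e^{2i\delta})$, so that ${\rm Re}\,y\ge0$. Then

$$
|\log(1+y)-y|=\Big|y^2\int_0^1\frac{s\,ds}{1+sy}\Big|\le\frac{|y|^2}2 .
$$

This bounds the sum of all higher virial terms, whether or not the series converges:

$$
|{\cal E}-{\cal E}_1|\le\tfrac12\langle n^2\rangle .\tag{15}
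$$

Small phases show that the constant $\frac12$ is optimal.

For orientation, pions with $\omega=300$ MeV have $n\simeq0.16$ at $T=150$ MeV. For a cross section concentrated at that energy, Eq. (14) gives $0.87\lesssim\Gamma/\Gamma_1\lesssim1.16$. By Eq. (15), the higher orders then move the pole by at most about 8% of $\Gamma_1$.

Ref. [2] suggested using pole masses to predict baryon yields. Equilibrium yields depend on the free energy shift, whose continuum part is $\delta F=-\int(d\omega/\pi)\,n\sum_j\delta_j$ [18]. Ref. [3] noted that the two shifts differ. For small phases, expanding Eq. (11) gives the difference to all orders in $n$:

$$
\delta M-\delta F=\frac2{3\pi}\int d\omega\;n(1+n)(1+2n)\sum_j\delta_j^3+O(\delta^5).\tag{16}
$$

The pole mass can thus be used for yields through second order in the phase shifts, but not near a resonance.

### Physical channels and the one-loop result

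On the baryon tower, $S$ acts as multiplication by a matrix $S_A$, and the channel trace of any function of $S_A$ is independent of $A$. We may therefore evaluate that trace in a nucleon state. Averaging over the four nucleon states and decomposing in total isospin and spin gives

$$
{\cal E}_N=-\frac i4\sum_{I,J}(2I+1)(2J+1)\int\frac{d\omega}{2\pi}\,{\rm tr}\Big\{P_N\log\big[1+n(1-S^{IJ})\big]\Big\}.\tag{17}
$$

Here $S^{IJ}$ is the two-body matrix for $\pi N,\pi\Delta,\dots$ at energy $M_N+\omega$, and $P_N$ projects on the channels that contain a nucleon.

Eq. (17) is also defined at finite $N_c$, because $\|S^{IJ}\|\le1$. Its linear term is then the virial formula for a heavy nucleon, and recoil can be restored by using the measured laboratory amplitude in Eq. (13). The remaining error is suppressed both by $n^2$ and by $1/N_c$.

Eq. (17) also covers the counting $T\sim m_\pi\sim\mu\sim1/N_c$. Away from the $\Delta$ the phases are then of order $1/N_c$, so the nonlinear terms are subleading. The resonance has width $\gamma\sim1/N_c^2$, and $n$ is constant across it. With $x=\omega-\mu$ we have $1-S=i\gamma/(x+i\gamma/2)$, and the nonlinear part of the integrand is

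$$
\log\frac{x+i\gamma(n+\frac12)}{x+i\gamma/2}-\frac{i\gamma n}{x+i\gamma/2}.
$$

This is analytic in the upper half plane and falls as $x^{-2}$, so its integral vanishes. Only ${\cal E}_1$ survives. With the Born amplitude it is

$$
{\cal E}_N=\frac{3g_A^2\mu}{4\pi^2f^2}\int_{m_\pi}^\infty d\omega\,\frac{k^3\,n(\omega)}{\omega^2-\mu^2+i0},\tag{18}
$$

where $f\simeq93$ MeV and we used the large-$N_c$ value of the $\pi N\Delta$ coupling. Up to the normalization of that coupling, this is the nucleon result of Ref. [2].

Ref. [2] found opposite shifts for $N$ and $\Delta$, while we find equal ones. The reason is already visible at one loop. For $T\gg\mu$, an intermediate baryon of spin $J'$ contributes in proportion to

$$
\frac{2J'+1}{2J+1}\,(M_{J'}-M_J).
$$

For the nucleon this is $3/{\cal I}$. For the $\Delta$, the nucleon gives $-3/(4{\cal I})$ and the spin-$\frac52$ state gives $15/(4{\cal I})$, so the sum is again $3/{\cal I}$. The spin-$\frac52$ state is absent at $N_c=3$. One should therefore expect large corrections to the equality of the shifts in the real world.

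## IV. Chiral Limit

For soft pions, $S$ can be computed. We keep the vertices used in Ref. [2], namely the one-pion coupling and the hyperfine splitting. At large $N_c$ they define the strong coupling static model [19]. It consists of free pions and a rotor with bare moment of inertia ${\cal I}_0$, coupled by

$$
L_{\rm int}=-c\,R^{ai}(A)\,\phi^{ai},\qquad c=\frac{3g_A}{2f}.
$$

Here $R$ is the rotation matrix of $A$, and $\phi^{ai}$ is $\partial_i\pi^a$ averaged over the source with form factor $\rho(k)$. The free response function of $\phi^{ai}$ is $\delta^{ab}\delta^{ij}\Pi(\omega)$, with

$$
\Pi(\omega)=\frac13\int\frac{d^3k}{(2\pi)^3}\frac{k^2\rho^2}{k^2+m_\pi^2-\omega^2-i0}.
$$

At $R=1$ the mean field is $\phi^{ai}=-c\,\Pi(0)\,\delta^{ai}$. Write $R=\exp\Theta$ with $\Theta^{ai}=\epsilon^{aib}\theta^b$, so that ${\rm tr}R=3-\theta^2+\dots$. The quadratic lagrangian then contains

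$$
\tfrac12{\cal I}_0\dot\theta^2-c^2\Pi(0)\,\theta^2-c\,\Theta^{ai}\delta\phi^{ai}.
$$

Only the three P waves that couple to $\theta^b$ scatter. Eliminating the pions gives the inverse propagator of $\theta$,

$$
D(\omega)={\cal I}_0\,\omega^2+2c^2[\Pi(\omega)-\Pi(0)].
$$

The interaction is separable, so $e^{2i\delta}=D^*/D$ in each of the three waves.

The coefficient of $\omega^2$ in $D$ is the physical moment of inertia ${\cal I}$. After this renormalization we can set $\rho=1$ for momenta well below the cutoff:

$$
\frac{6\pi}{c^2}D=\frac{\omega^2}\ell+(m_\pi^2-\omega^2-i0)^{3/2}-m_\pi^3+\frac32m_\pi\omega^2,\qquad \ell\equiv\frac{c^2}{6\pi{\cal I}}=\frac{g_A^2\mu}{4\pi f^2}.
$$

The length $\ell$ is of order $N_c^0$, and numerically about $0.9$ fm. Above threshold, $\tan\delta=-k^3/d$ with $d=\omega^2/\ell+\frac32m_\pi\omega^2-m_\pi^3$. Eq. (1) becomes

$$
{\cal E}=-\frac{3i}{2\pi}\int_{m_\pi}^\infty d\omega\,\log\frac{d+ik^3\coth(\omega/2T)}{d+ik^3}.\tag{19}
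$$

This sums the loops built from the vertices of Ref. [2], at leading order in $1/N_c$. Its term linear in $\ell$ is Eq. (18) with $\mu$ neglected in the denominator, which checks the sign and normalization. By chiral counting, the other vertices and recoil change the phase shifts only at third order in $k$ and $m_\pi$.

The proof in Section III required $m_\pi>0$, but Eq. (19) has a finite limit as $m_\pi\to0$:

$$
{\cal E}=-\frac{3i}{2\pi}\int_0^\infty d\omega\,\log\frac{1+i\ell\omega\coth(\omega/2T)}{1+i\ell\omega}.\tag{20}
$$

For $\ell T\ll1$ we use $\int_0^\infty\omega\,n\,d\omega=\pi^2T^2/6$ and $\int_0^\infty\omega^2n(1+n)\,d\omega=\pi^2T^3/3$. The leading terms are

$$
\delta M=\frac\pi2\,\ell\,T^2=\frac{g_A^2\mu\,T^2}{8f^2},\qquad\Gamma=2\pi\ell^2T^3=\frac{g_A^4\mu^2T^3}{8\pi f^4}.\tag{21}
$$

The mass shift agrees with the one-loop result for $\mu\ll T$. The width is of order $N_c^0$ and is absent at one loop, where only the $\Delta$ pole contributes and the width is suppressed by powers of $1/N_c$ [2,3]. All powers of $n$ are needed for Eq. (21) to be controlled, since $n$ is of order one for the relevant pions. The linear term alone would give $12\zeta(3)\ell^2T^3/\pi$, which is 27% too small.

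Eq. (21) applies for $\mu\ll T\ll1/\ell$. It does not conflict with the absence of a $T^2$ term for $T\ll\mu$ [1], because the limits $T\to0$ and $N_c\to\infty$ do not commute.

## V. Conclusion

At leading order in $1/N_c$, the thermal pole of every octet and decuplet baryon is fixed by the vacuum scattering matrix through Eq. (1). The formula involves no density expansion and no chiral expansion, and it contains the virial and one-loop results as limits. The total cross section alone confines the width to the interval (14) and bounds the error of the virial formula by Eq. (15).

The derivation assumes the standard large-$N_c$ rules, which are not theorems of QCD, and the finite-size condition (5). From Eq. (6) onward, the passage to Eq. (1) and to the bounds is exact.

We have not computed the $1/N_c$ corrections that are nonlinear in $n$. They include interactions among the thermal pions, which grow as $T^2/f^2$ and become important near the crossover. At $N_c=3$ the bounds are therefore estimates, and the appropriate form of the result for the nucleon is Eq. (17), which keeps the physical $\Delta$ and the full linear term.
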